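\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\xinit}{x_{\rm init}}

\title{Optimal Complexity of the Fletcher--Reeves Method\\ for Smooth Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point with gradient norm at most $\eps$ of a nonconvex function with Lipschitz gradient and Hessian can be found with $\bO(\eps^{-7/4})$ gradient evaluations, and this order cannot be improved. The algorithms known to attain it were designed for that purpose. For nonlinear conjugate gradient methods, in use since 1964, the best guarantee has remained the $\bO(\eps^{-2})$ of steepest descent.

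We prove that the Fletcher--Reeves method, with exact line searches and periodic restarts, needs only $\bO(\eps^{-7/4})$ iterations. The iterates are left as they are. The stopping test is applied to a weighted average of them, and we show that the iterates alone can be as slow as steepest descent. We also obtain a bound of $\bO(\eps^{-11/6})$ for the Polak--Ribi\`ere method, and an accelerated local rate for Fletcher--Reeves that does not depend on the dimension. We then replace the exact line search by one secant step and choose the restarts adaptively. The resulting method uses no problem constants, and its evaluation count matches the lower bound for all first-order methods, with no logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem studied here is
\begin{equation}\label{eq:prob}
\min_{x\in\R^n} f(x),
\end{equation}
where $f$ is smooth and possibly nonconvex, and $n$ may be very large. An algorithm is asked to return a point $x$ with
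\begin{equation}\label{eq:goal}
\|\nabla f(x)\|\le\eps,
\end{equation}
and we seek bounds on its cost that do not depend on $n$. Let $L_g$ and $L_H$ be Lipschitz constants of the gradient and the Hessian, and let $\Delta$ be the gap between the initial value of $f$ and its infimum.

Steepest descent meets \eqref{eq:goal} in $\bO(\Delta L_g\eps^{-2})$ iterations, which is optimal if nothing is assumed about $L_H$ \cite{CDHS20}. A Lipschitz Hessian permits acceleration. The order $\eps^{-7/4}$ was reached, up to logarithms, with Hessian-vector products in \cite{AABHM17,CDHS18} and with gradients alone in \cite{CDHS17}. Li and Lin \cite{LL23} removed the logarithms and obtained
\begin{equation}\label{eq:opt}
\bO\bigl(\Delta L_g^{1/2}L_H^{1/4}\eps^{-7/4}\bigr).
\end{equation}
Marumo and Takeda dispensed with knowledge of the constants \cite{MT24} and treated H\"older continuous Hessians \cite{MT25}. He and Jiang \cite{HJ26} obtained the same order for gradient descent with specially designed step sizes. Matching lower bounds have now been proved, by Zhou \cite{Zhou26} for deterministic first-order methods and by Zhang et al.\ \cite{Zhang26} for randomized ones. The best possible order is therefore settled.

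A second line of work asks whether the methods used in practice can be given this guarantee. Royer and Wright \cite{RW18} built a line-search algorithm from gradient, Newton, and negative curvature directions. It attains the order $\eps^{-7/4}$ up to a logarithm, together with an approximate second-order condition. They named a practical method with such guarantees as the next goal, and safeguarded Newton-CG algorithms followed \cite{ROW20,CRRW21}.

The question has stayed open for nonlinear conjugate gradients \cite{FR64,PR69}. The classical theory of these methods gives asymptotic convergence \cite{AB85,GN92} and an $n$-step quadratic local rate \cite{Cohen72}, which says little when $n$ is large. Variants with complexity guarantees were proposed in \cite{CR22,NKA24}, and their bounds are at best $\bO(\eps^{-2})$. The hybrid of \cite{KV24} is optimal for convex problems, but it obtains this property by switching to accelerated gradient. Other evidence has been negative. The Fletcher--Reeves method can stall with very short steps \cite{Powell77}, and on strongly convex functions with only a Lipschitz gradient, standard conjugate gradient methods can be as slow as steepest descent \cite{NY83,DFST24}. To our knowledge, no bound better than $\bO(\eps^{-2})$ has been proved for any nonlinear conjugate gradient method on nonconvex problems.

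We show that the restarted Fletcher--Reeves method attains the optimal bound \eqref{eq:opt}. Section~\ref{sec:exact} treats exact line searches. There the iterates are those of the 1964 method, with a suitable restart period, and only the stopping test is different (Theorem~\ref{th:main}). The same section shows that the iterates alone do not accelerate, proves a bound of $\bO(\eps^{-11/6})$ for the Polak--Ribi\`ere formula, and gives an accelerated local rate. Section~\ref{sec:inexact} describes an implementable variant that needs no problem constants, and proves \eqref{eq:opt} for its total number of evaluations (Theorem~\ref{th:inexact}). Section~\ref{sec:discuss} discusses what remains open.

Some ingredients are borrowed. The output of an averaged iterate is used in \cite{LL23,MT24,MT25}. The particular weights are classical: they appear in \cite{HS52}, in Wolfe's conjugate subgradient method \cite{Wolfe75}, and in residual smoothing for linear systems \cite{ZW94}. Our bound on the length of the search direction is essentially that of \cite{AB85}. The main new step is Lemma~\ref{lem:steps}, which shows that the method cannot stall until it has reduced $f$ substantially. Its proof tracks the orthogonality of consecutive gradients only, in the spirit of Paige's analysis of the Lanczos process \cite{Paige76}.

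Norms are Euclidean for vectors and spectral for matrices.

\section{The Fletcher--Reeves Method with Exact Line Searches}\label{sec:exact}

\subsection{Outline}

The method runs in \emph{cycles}, each of which begins with a steepest descent step. We number the iterates from zero within each cycle, and write $g_k=\nabla f(x_k)$ and $\gamma_k=\|g_k\|^2$. The search directions are
\begin{equation}\label{eq:FR}
d_0=-g_0,\qquad d_k=-g_k+\beta_kd_{k-1},\qquad \beta_k=\frac{\gamma_k}{\gamma_{k-1}}.
\end{equation}
For use in the stopping test we define
\begin{equation}\label{eq:avg}
S_k=\sum_{j=0}^k\frac1{\gamma_j},\qquad \bar x_k=\frac1{S_k}\sum_{j=0}^k\frac{x_j}{\gamma_j}.
\end{equation}
The average can be updated recursively, at the cost of storing one more vector. It has no influence on the iterates.

\begin{algorithm}[ht]
\caption{Restarted Fletcher--Reeves Method}\label{alg:exact}
\begin{algorithmic}
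\STATE \emph{Init.} Choose $\xinit\in\R^n$, $\eps>0$, and an integer $K\ge1$; set $x_0=\xinit$;
\LOOP
\FOR{$k=0,1,\dots,K-1$}
\STATE \textbf{Step 1. (Test)} If $\|g_k\|\le\eps$, return $x_k$; if $\|\nabla f(\bar x_k)\|\le\eps$, return $\bar x_k$;
\STATE \textbf{Step 2. (Direction)} Compute $d_k$ from \eqref{eq:FR};
\STATE \textbf{Step LS. (Line Search)} Let $\alpha_k$ be the smallest $\alpha>0$ with $\nabla f(x_k+\alpha d_k)^\top d_k=0$, and set $x_{k+1}=x_k+\alpha_kd_k$;
\ENDFOR
\STATE Restart with $x_0\leftarrow x_K$;
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\subsection{Iteration Complexity}\label{subsec:its}

We work under two assumptions.

\begin{assumption}\label{as:level}
The set $\{x: f(x)\le f(\xinit)\}$ is compact.
\end{assumption}

\begin{assumption}\label{as:smooth}
The function $f$ is twice continuously differentiable on $\R^n$, and $\|\nabla^2f(x)\|\le L_g$ for all $x$.
\end{assumption}

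Put $\Delta=f(\xinit)-\inf f$. In Algorithm~\ref{alg:exact} we have $g_k^\top d_k=-\gamma_k<0$. Hence Step LS is well defined, and $f$ decreases along the segment from $x_k$ to $x_{k+1}$.

The variation of the Hessian is measured by
\[
\omega(r)=\sup\bigl\{\|\nabla^2f(x)-\nabla^2f(y)\| : \|x-y\|\le r\bigr\}.
\]
We call a radius $r>0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
r\,\omega(r)\le\eps/8.
\end{equation}
When the Hessian is $L_H$-Lipschitz, $r=(\eps/(8L_H))^{1/2}$ is admissible.

It is convenient to rescale the directions and the steps. Define
\[
z_k=-\frac{d_k}{\gamma_k},\qquad t_k=\alpha_k\gamma_k,\qquad \eta_k=g_{k+1}^\top z_k,\qquad
H_k=\int_0^1\nabla^2f(x_k-s\,t_kz_k)\,ds,
\]
with $z_{-1}=0$, $\eta_{-1}=0$, and $H_{-1}=H_0$. Then
\begin{equation}\label{eq:rec}
x_{k+1}=x_k-t_kz_k,\qquad g_{k+1}-g_k=-t_kH_kz_k,
\end{equation}
and the Fletcher--Reeves formula becomes
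\begin{equation}\label{eq:z}
z_k=z_{k-1}+\frac{g_k}{\gamma_k}=\sum_{j=0}^k\frac{g_j}{\gamma_j},\qquad\text{so that}\qquad g_k^\top z_k=1+\eta_{k-1}.
\end{equation}
The number $\eta_k$ is the error in the line search, and it is zero in Algorithm~\ref{alg:exact}. The next two lemmas allow arbitrary positive step lengths, so that they can be used again in Section~\ref{sec:inexact}.

The first lemma says that a large value of $S_k$ forces a small gradient at $\bar x_k$.

\begin{lemma}\label{lem:avg}
Let Assumption~\ref{as:smooth} hold, and let $g_0,\dots,g_k$ be nonzero.
\begin{enumerate}
\item[(a)] If \eqref{eq:FR} is used and $|\eta_j|\le\eta$ for all $j<k$, then $\|z_k\|^2\le(1+2\eta)S_k$. If $\eta=0$, then $\|z_k\|^2=S_k$.
\item[(b)] For any points $x_0,\dots,x_k$ lying in a set of diameter at most $r$,
\[
\|\nabla f(\bar x_k)\|\le\frac1{S_k}\Bigl\|\sum_{j=0}^k\frac{g_j}{\gamma_j}\Bigr\|+r\,\omega(r).
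\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:z}, $\|z_j\|^2=\|z_{j-1}\|^2+(1+2\eta_{j-1})/\gamma_j$, and summation gives (a). For (b), note that $\|x_j-\bar x_k\|\le r$, so
\[
\|g_j-\nabla f(\bar x_k)-\nabla^2f(\bar x_k)(x_j-\bar x_k)\|\le r\,\omega(r).
\]
Average the vectors inside the norm with the weights $1/(\gamma_jS_k)$. The Hessian terms cancel, and (b) follows.
\end{proof}

The second lemma bounds the step lengths from below. Each line search taken alone guarantees only $\alpha_k\ge\gamma_k/(L_g\|d_k\|^2)$, and this deteriorates as the cycle proceeds. We show that $\alpha_k$ in fact stays of order $1/L_g$ or larger. No convexity is needed.

\begin{lemma}\label{lem:steps}
Let Assumption~\ref{as:smooth} hold. Consider $m\ge1$ steps along the directions \eqref{eq:FR}, with $g_k\neq0$ and $t_k>0$ for $0\le k<m$. Suppose that, for these $k$,
\[
\|H_k-H_{k-1}\|\le\omega,\qquad \|z_k\|^2\le Z,\qquad\text{and that}\qquad \sum_{k<m}t_k\le\tau,\qquad \sum_{k<m}|\eta_k|\le E.
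\]
If $9E+2\omega Z\tau\le\frac12$, then
\[
\max_{k<m}\frac{\gamma_k}{t_k}\le2\max_{k<m}R_k\le 2L_g,\qquad\text{where}\quad R_k=\frac{g_k^\top H_{k-1}g_k}{\gamma_k}.
\]
\end{lemma}
\begin{proof}
Define
\[
a_k=\frac{\gamma_k}{t_k},\qquad b_k=\frac{\gamma_k}{t_{k-1}},\qquad q_k=\frac{g_{k+1}^\top g_k}{t_k},\qquad \xi_k=\eta_{k-1}-\eta_k,
\]
with $b_0=q_{-1}=\xi_{-1}=0$. Taking inner products of the second relation in \eqref{eq:rec} with $z_k$, $g_k$, and $g_{k+1}$ gives
\begin{equation}\label{eq:three}
z_k^\top H_kz_k=\frac{1+\xi_k}{t_k},\qquad g_k^\top H_kz_k=a_k-q_k,\qquad g_{k+1}^\top H_kz_k=q_k-\frac{\gamma_{k+1}}{t_k}.
\end{equation}
We now use $\gamma_kz_k=\gamma_kz_{k-1}+g_k$ together with \eqref{eq:three} to obtain
\begin{align*}
\gamma_k\,z_{k-1}^\top H_kz_k&=(1+\xi_k)a_k-(a_k-q_k)=q_k+\xi_ka_k,\\
\gamma_k\,z_k^\top H_{k-1}z_{k-1}&=(1+\xi_{k-1})b_k+(q_{k-1}-b_k)=q_{k-1}+\xi_{k-1}b_k,\\
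\gamma_k\,z_k^\top H_{k-1}z_k&=(1+\xi_{k-1})b_k+2(q_{k-1}-b_k)+R_k.
\end{align*}
By our conventions these identities hold for $k=0$ as well. Since $H_{k-1}$ is symmetric, subtracting the second from the first yields
\begin{equation}\label{eq:drift}
q_k-q_{k-1}=\xi_{k-1}b_k-\xi_ka_k+\gamma_k\,z_{k-1}^\top(H_k-H_{k-1})z_k.
\end{equation}
The third identity, combined with $\gamma_kz_k^\top H_kz_k=(1+\xi_k)a_k$, yields
\begin{equation}\label{eq:diag}
(1+\xi_k)a_k+(1-\xi_{k-1})b_k=R_k+2q_{k-1}+\gamma_k\,z_k^\top(H_k-H_{k-1})z_k.
\end{equation}

Let $T=\max_{k<m}(a_k+b_k)$. The numbers $a_k$ and $b_k$ are nonnegative, so each is at most $T$. We also have $|\xi_k|\le E$, $\sum_{k<m}|\xi_k|\le2E$, and $\sum_{k<m}\gamma_k=\sum_{k<m}a_kt_k\le T\tau$. Summing \eqref{eq:drift} gives
\[
|q_{k-1}|\le4ET+\omega Z\sum_{j<k}\gamma_j .
\]
Substituting into \eqref{eq:diag}, we find
\[
(1-E)(a_k+b_k)\le R_k+8ET+2\omega Z\sum_{j\le k}\gamma_j\le R_k+(8E+2\omega Z\tau)\,T.
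\]
At an index where $a_k+b_k=T$, this reads $(1-9E-2\omega Z\tau)\,T\le R_k$. Hence $T\le2\max_kR_k$.
\end{proof}

For a quadratic function and exact line searches, $q_k=0$ and \eqref{eq:diag} is the familiar formula for the diagonal of the Lanczos matrix. What matters in \eqref{eq:drift} is that $q_{k-1}$ carries the coefficient one. With this normalization, losses of orthogonality add up and are never amplified.

The two lemmas combine to give the decrease over one cycle.

\begin{lemma}\label{lem:cycle}
Let Assumptions~\ref{as:level} and~\ref{as:smooth} hold, and let $r$ be admissible. Every cycle of Algorithm~\ref{alg:exact} that completes its $K$ iterations satisfies
\begin{equation}\label{eq:cycle}
f(x_0)-f(x_K)\ge\min\Bigl\{\frac{\eps r}{6},\ \frac{K^2\eps^2}{12L_g}\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Set $\tau=\eps r/2$ and $Z=2/\eps^2$, so that $\tau\sqrt Z\le r$ and $\omega(r)Z\tau\le1/8$. Call an index $k\in\{0,\dots,K-1\}$ \emph{early} if $t_0+\dots+t_{k-1}\le\tau$. The index $0$ is early.

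We claim that $\|z_k\|^2=S_k\le Z$ for every early $k$. Suppose this holds for all smaller indices. Then the polygonal path from $x_0$ to $x_k$ has length at most $\tau\sqrt Z\le r$. The test at $\bar x_k$ failed, so Lemma~\ref{lem:avg} gives $\eps<S_k^{-1/2}+\eps/8$. Thus $S_k<(8/7)^2/\eps^2\le Z$, which proves the claim.

For an early $k$, let $\phi(t)=f(x_k-tz_k)$ and $s=\min\{t_k,\tau\}$. We have $\phi'(0)=-1$ and $\phi'\le0$ on $[0,t_k]$. On $[0,s]$, the function $\phi''$ varies by at most $\omega(r)Z\le1/(8\tau)$. Lemma~\ref{lem:trap} in the appendix therefore gives
\begin{equation}\label{eq:dec}
f(x_k)-f(x_{k+1})\ge\phi(0)-\phi(s)\ge\frac s2-\frac s{64}\ge\frac13\min\{t_k,\tau\}.
\end{equation}

\medskip\noindent\textbf{Case 1: $\sum_{k<K}t_k>\tau$.}
The sum of $t_k$ over the early indices then exceeds $\tau$, so the sum of $\min\{t_k,\tau\}$ over them is at least $\tau$. No step increases $f$, and \eqref{eq:dec} shows that the cycle decreases $f$ by at least $\tau/3=\eps r/6$.

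\medskip\noindent\textbf{Case 2: $\sum_{k<K}t_k\le\tau$.}
All indices are early, and the whole path has length at most $r$. Lemma~\ref{lem:steps} applies with $\omega=\omega(r)$ and $E=0$, giving $\gamma_k\le2L_gt_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
K^2\le\Bigl(\sum_{k<K}\frac1{\gamma_k}\Bigr)\Bigl(\sum_{k<K}\gamma_k\Bigr)\le\frac{2}{\eps^2}\cdot2L_g\sum_{k<K}t_k .
\end{equation}
Together with \eqref{eq:dec}, this shows that the cycle decreases $f$ by at least $K^2\eps^2/(12L_g)$.
\end{proof}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:level} and~\ref{as:smooth} hold, and let $\nabla^2f$ be $L_H$-Lipschitz. For every $K\ge1$, Algorithm~\ref{alg:exact} returns a point satisfying \eqref{eq:goal} after at most
\begin{equation}\label{eq:main}
K+\Delta\max\Bigl\{17K L_H^{1/2}\eps^{-3/2},\ \frac{12L_g}{K}\,\eps^{-2}\Bigr\}
\end{equation}
iterations. In particular, if $\eps\le L_g^2/L_H$ and $K=\lceil L_g^{1/2}(L_H\eps)^{-1/4}\rceil$, the number of iterations is at most
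\[
K+34\,\Delta L_g^{1/2}L_H^{1/4}\eps^{-7/4}.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cycle} with $r=(\eps/(8L_H))^{1/2}$, and note that $6\sqrt8<17$. The number of completed cycles is at most $\Delta$ divided by the right-hand side of \eqref{eq:cycle}. Each has $K$ iterations, and the final cycle has at most $K$. This proves \eqref{eq:main}. For the stated $K$, we use $1\le K/(L_g^{1/2}(L_H\eps)^{-1/4})\le2$.
\end{proof}

\paragraph{Dependence on the restart period.}
Any $K$ of order $\eps^{-1/4}$ gives a bound $\bO(\eps^{-7/4})$, so the Lipschitz constants are needed only to optimize the leading factor. The period need not depend on $\eps$ either. Suppose that the $j$th cycle has length $\lceil j^{1/6}\rceil$. If $J$ cycles are completed, then Lemma~\ref{lem:cycle}, applied to those with $j\ge J/2$, gives
\[
\frac J2\min\Bigl\{\frac{\eps^{3/2}}{17L_H^{1/2}},\ \frac{(J/2)^{1/3}\eps^2}{12L_g}\Bigr\}\le\Delta .
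\]
Hence $J=\bO(\eps^{-3/2})$, and the number of iterations is $\bO(J^{7/6})=\bO(\eps^{-7/4})$.

\paragraph{The role of the average.}
An analysis that looks only at the gradients $g_k$ cannot improve on the order $\eps^{-2}$, whatever the restart period.

\begin{proposition}\label{prop:iter}
Let $\eps\in(0,\frac12]$, $K\ge1$, and $N=\lfloor\eps^{-2}\rfloor$. There is a convex function satisfying Assumptions~\ref{as:level} and~\ref{as:smooth}, with $L_g\le5$, $L_H\le1$, and $\Delta\le2$, on which the first $N$ iterates of Algorithm~\ref{alg:exact}, run without Step 1, all have gradient norm equal to $\eps$.
\end{proposition}
\begin{proof}
Let $p=\min\{K,N\}$. For $u=(u_0,\dots,u_p)$ with mean $\bar u$, define
\[
f(u)=\frac12\sum_{i<p}(u_i-u_{i+1})^2-\eps u_0+h(\bar u-N\eps),
\]
where $h\in C^2$ vanishes on $(-\infty,0]$ and $h''(w)=\min\{w,1\}$ for $w\ge0$. Take $\xinit=0$. The function is convex and coercive, and the bounds on $L_g$ and $L_H$ are immediate. Since $(u_0-\bar u)^2\le p\sum_{i<p}(u_i-u_{i+1})^2$ and $h(w)-\eps w\ge-\eps^{3/2}$, we have $\Delta\le p\eps^2/2+N\eps^2+\eps^{3/2}\le2$.

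While $\bar u\le N\eps$, the function is quadratic, and its Hessian $A$ is the Laplacian of a path. Let $e_0,\dots,e_p$ be the coordinate vectors. We have $A(e_0+\dots+e_k)=e_k-e_{k+1}$ for $k<p$. By induction,
\[
g_k=-\eps e_k,\qquad d_k=\eps(e_0+\dots+e_k),\qquad\alpha_k=1,\qquad g_{k+1}=-\eps e_{k+1}.
\]
If a restart occurs, the gradient there is $-\eps e_p$, and the same computation repeats with the coordinates in reverse order. Each step raises $\bar u$ by less than $\eps$, so the first $N$ steps stay in the quadratic region.
\end{proof}

\subsection{The Polak--Ribi\`ere Formula}\label{subsec:PR}

With exact line searches, the formulas of Polak--Ribi\`ere and Hestenes--Stiefel coincide, and are given by
\begin{equation}\label{eq:PR}
\beta_k=\frac{g_k^\top(g_k-g_{k-1})}{\gamma_{k-1}}.
\end{equation}
This choice also accelerates, although we obtain a weaker exponent.

\begin{theorem}\label{th:PR}
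Let Assumptions~\ref{as:level} and~\ref{as:smooth} hold, let $\nabla^2f$ be $L_H$-Lipschitz, and let $\eps\le L_g^2/L_H$. Run Algorithm~\ref{alg:exact} with $K=\lceil L_g^{1/3}(L_H\eps)^{-1/6}\rceil$ and with $\beta_k$ given by \eqref{eq:PR} or by its positive part. Then a point satisfying \eqref{eq:goal} is returned after at most
\[
K+55\,\Delta L_g^{2/3}L_H^{1/6}\eps^{-11/6}
\]
iterations.
\end{theorem}
\begin{proof}
Let $r=(\eps^2/(96L_gL_H))^{1/3}$, which is admissible because $\eps\le L_g^2/L_H$. It suffices to prove \eqref{eq:cycle} for this $r$, since the count then follows as in Theorem~\ref{th:main}. Set $\omega=\omega(r)$, $\tau=\eps r/2$, and $Z=4/\eps^2$. Then $\tau\sqrt Z=r$ and $\omega Z\tau\le1/4$.

Consider first \eqref{eq:PR} itself. Put $\rho_0=0$ and $\rho_k=g_k^\top g_{k-1}/\gamma_k$. In place of \eqref{eq:z} we have
\begin{equation}\label{eq:zPR}
z_k=\frac{g_k}{\gamma_k}+(1-\rho_k)z_{k-1},\qquad \|z_k\|^2=\frac1{\gamma_k}+(1-\rho_k)^2\|z_{k-1}\|^2 .
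\end{equation}
As before, $g_k^\top z_k=1$ and $z_k^\top H_kz_k=1/t_k$. For $k\ge1$, \eqref{eq:zPR} gives $z_k^\top(g_k-g_{k-1})=0$, that is, $z_k^\top H_{k-1}z_{k-1}=0$.

Suppose that $t_0+\dots+t_k\le\tau$ and that $\|z_j\|^2\le Z$ for $j\le k$. The path to $x_{k+1}$ then has length at most $r$. By conjugacy and \eqref{eq:zPR},
\[
\frac1{t_k}\le z_k^\top H_{k-1}z_k+\omega Z\le\frac{g_k^\top H_{k-1}g_k}{\gamma_k^2}+\omega Z\le\frac{L_g}{\gamma_k}+\omega Z .
\]
Since $\omega Zt_k\le1/4$, it follows that
\begin{equation}\label{eq:PRstep}
\gamma_k\le2L_gt_k .
\end{equation}
Next, from $g_{k+1}^\top z_k=g_k^\top z_{k-1}=0$, \eqref{eq:rec}, and conjugacy, we obtain
\[
g_{k+1}^\top g_k=-\gamma_k(1-\rho_k)\,g_{k+1}^\top z_{k-1}=\gamma_kt_k(1-\rho_k)\,z_{k-1}^\top(H_k-H_{k-1})z_k .
\]
By \eqref{eq:zPR}, $|1-\rho_k|\,\|z_{k-1}\|\le\|z_k\|$. Therefore
\begin{equation}\label{eq:PRorth}
|g_{k+1}^\top g_k|\le2L_g\tau^2\omega Z=2L_gr^2\omega\le\eps^2/48 .
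\end{equation}

Define early indices as in Lemma~\ref{lem:cycle}. We claim that $S_k\le2/\eps^2$ and $\|z_k\|^2\le Z$ for every early $k$. Suppose this holds for all smaller indices. Since $\gamma_k>\eps^2$, we have $S_k\le3/\eps^2$. By \eqref{eq:PRorth},
\[
P:=\sum_{j\le k}|\rho_j|\le S_k\,\eps^2/48\le1/16 .
\]
Now \eqref{eq:zPR} gives $\|z_j\|^2\le e^{2P}S_k\le Z$ for $j\le k$, and
\[
\Bigl\|\sum_{j\le k}\frac{g_j}{\gamma_j}\Bigr\|=\Bigl\|z_k+\sum_{j\le k}\rho_jz_{j-1}\Bigr\|\le(1+P)e^P\sqrt{S_k}\le1.14\sqrt{S_k}.
\]
By Lemma~\ref{lem:avg}(b) and the failure of the test, $\eps<1.14\,S_k^{-1/2}+\eps/8$. Thus $S_k\le2/\eps^2$, and the claim follows. The bound on $P$ also shows that \eqref{eq:PR} is positive at early indices, so the induction applies equally to its positive part.

Inequality \eqref{eq:dec} holds with $s/32$ in place of $s/64$, and so with the same final constant. The two cases in the proof of Lemma~\ref{lem:cycle} now give \eqref{eq:cycle}, with \eqref{eq:PRstep} used in place of Lemma~\ref{lem:steps}.
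\end{proof}

\subsection{Local Convergence}\label{subsec:local}

We return to the Fletcher--Reeves formula. Near a nondegenerate minimizer, the iterates themselves converge at the accelerated rate, and no averaging is needed. In this subsection Step 1 is omitted, and the method stops only if a gradient vanishes.

\begin{theorem}\label{th:local}
Let Assumption~\ref{as:smooth} hold, and let $\nabla f(x^*)=0$. Suppose that $\nabla^2f\succeq\mu I$, with $\mu>0$, on the closed ball of radius $\delta$ about $x^*$, and that $\omega(2\delta)\le\mu/100$. Let $K\ge7\sqrt{L_g/\mu}$. If a cycle starts at a point $x_0$ of the ball with $\Delta_0:=f(x_0)-f(x^*)<\mu\delta^2/2$, then it stays in the ball, and either it reaches $x^*$ or
\[
f(x_K)-f(x^*)\le\Delta_0/2 .
\]
\end{theorem}
\begin{proof}
On the boundary of the ball we have $f>f(x_0)$. Since $f$ does not increase along the path, the line searches are well defined, the path stays in the ball, and $\|x_j-x^*\|^2\le2\Delta_0/\mu$. Assume that no $x_j$ equals $x^*$, and write $f_j=f(x_j)$ and $\omega=\omega(2\delta)$. We have $\mu\|t_jz_j\|^2\le t_j^2z_j^\top H_jz_j=t_j$, so Lemma~\ref{lem:trap} gives
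\begin{equation}\label{eq:locdec}
f_j-f_{j+1}\ge\frac{t_j}2-\frac\omega8\|t_jz_j\|^2\ge\frac{t_j}2-\frac{t_j}{800}.
\end{equation}
In particular, $\sum_{j<K}t_j\le\tau:=3\Delta_0$.

Let $k=K-1$ and $Z=8/(\mu\Delta_0)$, so that $2\omega Z\tau\le1/2$. If $S_k\le Z$, then Lemma~\ref{lem:steps} and the Cauchy--Schwarz inequality would give $K^2\le2L_gZ\tau=48L_g/\mu$, contrary to the choice of $K$. Hence $S_k>Z$.

Lemma~\ref{lem:trap}, applied on the segment from $x^*$ to $x_j$, gives
\[
f_j-f(x^*)\le\tfrac12g_j^\top(x_j-x^*)+\Delta_0/400 .
\]
We average these inequalities over $j\le k$ with the weights $1/(\gamma_jS_k)$. Exchanging the order of summation, and using $x_j-x_k=\sum_{i=j}^{k-1}t_iz_i$ and $\|z_i\|^2=S_i$, we have
\[
\sum_{j\le k}\frac{f_j-f_k}{\gamma_j}=\sum_{i<k}S_i(f_i-f_{i+1}),\qquad
\sum_{j\le k}\frac{g_j^\top(x_j-x_k)}{\gamma_j}=\sum_{i<k}S_it_i .
\]
It follows that
\[
f_k-f(x^*)\le\frac{z_k^\top(x_k-x^*)}{2S_k}+\sum_{i<k}\frac{S_i}{S_k}\Bigl(\frac{t_i}2-(f_i-f_{i+1})\Bigr)+\frac{\Delta_0}{400}.
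\]
The first term on the right is at most $\|x_k-x^*\|/(2\sqrt Z)\le\Delta_0/4$. By \eqref{eq:locdec}, the second is at most $3\Delta_0/800$. Since $f_K\le f_k$, the result follows.
\end{proof}

If the Hessian is Lipschitz and positive definite at $x^*$, the hypotheses hold with $\mu=\lambda_{\min}(\nabla^2f(x^*))/2$ and $\delta=\mu/(200L_H)$. This radius is of the same order as that of the usual region of quadratic convergence of Newton's method. With $K=\lceil7\sqrt{L_g/\mu}\rceil$, the error in $f$ falls below $\eps$ after $\bO(\sqrt{L_g/\mu}\,\log(\Delta_0/\eps))$ iterations, in any dimension.

\section{A Variant with Inexact Line Searches}\label{sec:inexact}

Theorem~\ref{th:main} counts exact line searches, and its best constant requires $L_g$ and $L_H$. We now remove both idealizations. An \emph{evaluation} means the computation of $f$ and $\nabla f$ at one point. In this section Assumption~\ref{as:level} is replaced by the weaker condition $\Delta<\infty$.

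\subsection{Secant Steps and Restart Tests}

Lemma~\ref{lem:steps} requires the line-search errors $\eta_k$ to have a small sum over the cycle. One secant step is enough for this, because its error is governed by the same variation of the Hessian that the lemma already has to control.

Algorithm~\ref{alg:inexact} takes such a step along the Fletcher--Reeves direction. It accepts the step if conditions of strong Wolfe type hold and the step is not much shorter than a safe gradient step. Otherwise it restarts. It also restarts when $S_k$ predicts a small gradient at $\bar x_k$ and the prediction turns out to be wrong. The scalar $\Lambda$ is an estimate of $L_g$, carried over from one cycle to the next.

\begin{algorithm}[ht]
\caption{Fletcher--Reeves Method with Secant Steps}\label{alg:inexact}
\begin{algorithmic}
\STATE \emph{Init.} Choose $\xinit\in\R^n$, $\eps>0$, $\Lambda_0>0$; set $x_0=\xinit$ and $\Lambda=\Lambda_0$;
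\FOR{$k=0,1,2,\dots$ (a restart sets a new $x_0$ and resets $k$ to $0$)}
\STATE \textbf{Step 1. (Test)} If $\|g_k\|\le\eps$, return $x_k$; otherwise update $z_k$, $S_k$, $\bar x_k$ by \eqref{eq:z} and \eqref{eq:avg};
\IF{$S_k>2/\eps^2$}
\STATE If $\|\nabla f(\bar x_k)\|\le\eps$, return $\bar x_k$; otherwise \textbf{restart} from $x_k$;
\ENDIF
\STATE \textbf{Step 2. (Gradient Probe)} Double $\Lambda$, if necessary, until
\[
f(x_k-g_k/\Lambda)\le f(x_k)-\gamma_k/(2\Lambda);
\]
\STATE \textbf{Step LS. (Secant Step)} With $\phi_k(t)=f(x_k-tz_k)$, set
\[
\hat t_k=\gamma_k/\Lambda,\qquad c_k=\bigl(\phi_k'(\hat t_k)-\phi_k'(0)\bigr)/\hat t_k;
\]
\IF{$c_k>0$ and $t_k=-\phi_k'(0)/c_k$ satisfies \eqref{eq:accept}}
\STATE Set $x_{k+1}=x_k-t_kz_k$;
\ELSE
\STATE \textbf{Step 3. (Expansion)} Try $t=\hat t_k,2\hat t_k,4\hat t_k,\dots$ until $\phi_k(t)>\phi_k(0)-t/4$;
\STATE \textbf{Restart} from the point of least $f$ among $x_k-g_k/\Lambda$ and the points $x_k-tz_k$ tried;
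\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The acceptance conditions in Step LS are
\begin{equation}\label{eq:accept}
\phi_k(t_k)\le\phi_k(0)-\frac{t_k}4,\qquad |\phi_k'(t_k)|\le\frac1{10},\qquad t_k\ge\frac{\hat t_k}4 .
\end{equation}
Note that $\phi_k'(t_k)=-\eta_k$ and $\phi_k'(0)=-(1+\eta_{k-1})\le-0.9$. The test in Step 2 holds whenever $\Lambda\ge L_g$. Hence $\Lambda$ never exceeds
\[
\bar\Lambda:=\max\{\Lambda_0,2L_g\},
\]
and it is doubled at most $\log_2(\bar\Lambda/\Lambda_0)$ times in the whole run. Apart from these doublings, an accepted iteration costs three evaluations.

\subsection{Complexity Analysis Based on Inexact Line Searches}

We call a cycle \emph{complete} if it ends with a restart. The \emph{decrease} $D$ of a cycle is $f(x_0)$ minus the value of $f$ at the restart point or, for the final cycle, at its last iterate. We first show that the cost of a cycle grows only as the square root of its decrease.

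\begin{lemma}\label{lem:cost}
Let Assumption~\ref{as:smooth} hold, with $\Delta<\infty$. Apart from doublings of $\Lambda$, a cycle of Algorithm~\ref{alg:inexact} with decrease $D$ uses at most $24u+5$ evaluations, where $u=\sqrt{\bar\Lambda D}/\eps$. A complete cycle uses at most $44u$.
\end{lemma}
\begin{proof}
By \eqref{eq:accept}, each accepted step satisfies
\begin{equation}\label{eq:accdec}
\gamma_k\le4\bar\Lambda t_k\le16\bar\Lambda\,\bigl(f(x_k)-f(x_{k+1})\bigr).
\end{equation}
If $m\ge1$ steps are accepted, then $S_{m-1}\le2/\eps^2$, and the Cauchy--Schwarz inequality gives $m^2\le S_{m-1}\sum_{k<m}\gamma_k\le32u^2$. Thus $m\le6u$. If $j\ge1$ of the points tried in Step 3 give sufficient decrease, then $D\ge2^{j-1}\hat t_k/4\ge2^{j-3}\eps^2/\bar\Lambda$. So $2^j\le8u^2$ and $j\le2\cdot2^{j/2}\le6u$. Applied to partial cycles, with $D\le\Delta$, these bounds also show that every cycle is finite.

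The number of evaluations is at most $1+3m+3+(j+1)\le24u+5$. A complete cycle contains an accepted step or ends in Step 3, because $S_0<1/\eps^2$. By \eqref{eq:accdec} or by the test in Step 2, it has $D\ge\eps^2/(16\bar\Lambda)$. Hence $u\ge1/4$ and $24u+5\le44u$.
\end{proof}

Next we show that a restart is never triggered too soon.

\begin{lemma}\label{lem:progress}
Let Assumption~\ref{as:smooth} hold, with $\Delta<\infty$, and let $r$ be admissible. Every complete cycle of Algorithm~\ref{alg:inexact} has $D\ge\eps r/1024$.
\end{lemma}
\begin{proof}
Set $\tau=\eps r/16$, $Z=4/\eps^2$, and $\omega=\omega(r)$, so that $\omega Z\tau\le1/32$. Suppose that the cycle restarts at iteration $k$ and that $D<\tau/64$. We derive a contradiction.

By \eqref{eq:accept}, we have $\sum_{j<k}t_j\le4D<\tau/16$, and $|\eta_j|\le1/10$ and $\hat t_j<\tau/4$ for $j<k$. At every iteration $j$ that reaches Step 2, Lemma~\ref{lem:avg}(a) gives $\|z_j\|^2\le1.2\,S_j\le Z$, and we also have $\|g_j/\gamma_j\|\le\sqrt Z$. Since $\frac{17}{16}\tau\sqrt Z\le r/2$, the ball $B$ of radius $r/2$ about $x_0$ contains $x_0,\dots,x_k$. It also contains the points $x_j-tz_j$ and $x_j-tg_j/\gamma_j$, for these $j$ and all $t\in[0,\tau]$. Any two Hessians on $B$ differ by at most $\omega$.

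If the restart occurs in Step 1, then $S_k>2/\eps^2$, and Lemma~\ref{lem:avg} gives
\[
\|\nabla f(\bar x_k)\|\le\sqrt{1.2/S_k}+\eps/8<(\sqrt{0.6}+0.125)\,\eps<\eps .
\]
The algorithm would then have returned $\bar x_k$. So the restart occurs in Step 3. The gradient probe is one of the candidates there, so $\hat t_k\le2D<\tau/32$. For each $j\le k$, the number $c_j$ is the mean of $\phi_j''$ over $[0,\hat t_j]\subset[0,\tau]$. Consequently
\begin{equation}\label{eq:curv}
|\phi_j''(t)-c_j|\le\omega Z\qquad\text{for } t\in[0,\tau].
\end{equation}
Write $\sigma=-\phi_k'(0)\ge0.9$.

\medskip\noindent\textbf{Case 1: $c_k<2\sigma/\tau$.}
For $0\le t\le\tau/2$, \eqref{eq:curv} gives
\[
\phi_k(t)-\phi_k(0)\le-\sigma t+\tfrac12(c_k+\omega Z)t^2\le-\frac{\sigma t}2+\frac t{128}\le-\frac t4 .
\]
Step 3 therefore reaches some $t\in(\tau/4,\tau/2]$ that gives sufficient decrease. Then $D>\tau/16$, a contradiction.

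\medskip\noindent\textbf{Case 2: $c_k\ge2\sigma/\tau$.}
Now $0<t_k\le\tau/2$, so $\sum_{j\le k}t_j\le\tau$. We show that $t_k$ satisfies all three conditions in \eqref{eq:accept}. Since $c_kt_k=\sigma$, \eqref{eq:curv} gives
\[
\phi_k(t_k)-\phi_k(0)\le-\frac{\sigma t_k}2+\frac{t_k}{128}\le-\frac{t_k}4,
\]
which is the first condition. For $j\le k$ we have $\phi_j'(0)+c_jt_j=0$, so $|\eta_j|=|\phi_j'(t_j)|\le\omega Zt_j$ by \eqref{eq:curv}. Hence $\sum_{j\le k}|\eta_j|\le1/32$, which implies the second condition.

For the third, apply Lemma~\ref{lem:steps} to the steps $0,\dots,k$ with $E=1/32$. This is allowed because $9E+2\omega Z\tau\le11/32$. We obtain $\gamma_k/t_k\le2\max_{j\le k}R_j$. Let $\Lambda$ denote the value of the estimate at iteration $k$, which is the largest so far. By Taylor's theorem and the test in Step 2, for each $j\le k$ there is a point $y\in B$ with $g_j^\top\nabla^2f(y)g_j\le\Lambda\gamma_j$. Thus $R_j\le\Lambda+\omega$. Moreover, $\eps^2/\Lambda<\hat t_k<\tau$ gives $\omega/\Lambda\le\omega Z\tau/4<1$. Therefore $\gamma_k/t_k\le4\Lambda$, that is, $t_k\ge\hat t_k/4$. The step would have been accepted, a contradiction.
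\end{proof}

\begin{theorem}\label{th:inexact}
Let Assumption~\ref{as:smooth} hold, with $\Delta<\infty$. For every admissible $r$, Algorithm~\ref{alg:inexact} returns a point satisfying \eqref{eq:goal} after at most
\begin{equation}\label{eq:inexact}
1408\,\frac{\Delta\bar\Lambda^{1/2}}{\eps^{3/2}r^{1/2}}+24\,\frac{(\Delta\bar\Lambda)^{1/2}}{\eps}+5+\log_2\frac{\bar\Lambda}{\Lambda_0}
\end{equation}
evaluations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:progress}, there are finitely many complete cycles, and each satisfies $\sqrt D\le32D/\sqrt{\eps r}$. By Lemma~\ref{lem:cost}, such a cycle costs at most $1408\,D\bar\Lambda^{1/2}\eps^{-3/2}r^{-1/2}$ evaluations. The decreases sum to at most $\Delta$, which gives the first term. The remaining terms account for the final cycle and for the doublings of $\Lambda$.
\end{proof}

The radius $r$ appears only in the analysis, so the algorithm benefits from whatever regularity the Hessian has.

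\begin{corollary}\label{cor:holder}
In the setting of Theorem~\ref{th:inexact}, suppose that $\Lambda_0\le2L_g$, and that $\|\nabla^2f(x)-\nabla^2f(y)\|\le L_\nu\|x-y\|^\nu$ for all $x,y$, with $\nu\in[0,1]$ and $L_\nu>0$. Then the number of evaluations is
\[
\bO\Bigl(\Delta L_g^{1/2}L_\nu^{1/(2+2\nu)}\,\eps^{-(4+3\nu)/(2+2\nu)}+(\Delta L_g)^{1/2}\eps^{-1}+1+\log(2L_g/\Lambda_0)\Bigr),
\]
with an absolute constant.
\end{corollary}
\begin{proof}
Take $r=(\eps/(8L_\nu))^{1/(1+\nu)}$ in Theorem~\ref{th:inexact}.
\end{proof}

For $\nu=1$, the leading term is \eqref{eq:opt}, and it dominates the second term once $\eps^{3/2}\le\Delta L_H^{1/2}$. By \cite{Zhou26,Zhang26}, no first-order method has a better dimension-free bound for small $\eps$, in any of the four parameters. For $\nu=0$ we can take $L_\nu=2L_g$, and we recover the optimal bound $\bO(\Delta L_g\eps^{-2})$. For intermediate $\nu$, the order equals that of the heavy-ball method of \cite{MT25}.

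\section{Discussion}\label{sec:discuss}

The Fletcher--Reeves method needs no added momentum, regularization, or negative curvature steps in order to be optimal for smooth nonconvex problems. The acceleration comes from the elementary inequality \eqref{eq:CS}. Over $K$ steps, either the gradients are large and $f$ falls quickly, or their reciprocal squares have a large sum and their weighted average is small. The first alternative requires steps that are not too short, and Lemma~\ref{lem:steps} guarantees this for as long as $f$ is close to a quadratic along the path. When that ceases to be true, the cycle has already made enough progress to pay for a restart. Proposition~\ref{prop:iter} explains why analyses based on $\|g_k\|$ stopped at $\eps^{-2}$.

Several questions remain. We do not know whether the exponent $11/6$ in Theorem~\ref{th:PR} is sharp. The loss in our proof comes from the factors $1-\rho_k$, which can discard the accumulated direction when a very small gradient follows a large one. Our analysis also needs the line-search errors to have a small sum over each cycle. Secant steps provide this, but an arbitrary Wolfe line search with a fixed tolerance does not. The guarantees are for first-order stationarity only, so certifying the second-order conditions of \cite{RW18} would require a separate test for negative curvature. Finally, limited-memory BFGS with exact line searches reduces to conjugate gradients on quadratics, and it would be of interest to know whether it too attains \eqref{eq:opt} when restarted.

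\appendix
\section{Technical Result}

The following form of the trapezoid rule is used in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:trap}
Let $\phi$ be twice continuously differentiable on $[0,s]$, and suppose that $\max\phi''-\min\phi''\le w$. Then
\[
\Bigl|\phi(s)-\phi(0)-\frac s2\bigl(\phi'(0)+\phi'(s)\bigr)\Bigr|\le\frac{ws^2}8 .
\]
\end{lemma}
\begin{proof}
Integration by parts shows that the left-hand side equals $|\int_0^s(t-s/2)\phi''(t)\,dt|$. The integral is unchanged if a constant is subtracted from $\phi''$, so we may assume that $|\phi''|\le w/2$. The bound follows from $\int_0^s|t-s/2|\,dt=s^2/4$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AABHM17} N.~Agarwal, Z.~Allen-Zhu, B.~Bullins, E.~Hazan, and T.~Ma, \emph{Finding approximate local minima faster than gradient descent}, in Proc. STOC, 2017.

\bibitem{AB85} M.~Al-Baali, \emph{Descent property and global convergence of the Fletcher--Reeves method with inexact line search}, IMA J. Numer. Anal., 5 (1985), pp.~121--124.

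\bibitem{CDHS17} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, \emph{``Convex until proven guilty'': Dimension-free acceleration of gradient descent on non-convex functions}, in Proc. ICML, 2017.

\bibitem{CDHS18} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, \emph{Accelerated methods for nonconvex optimization}, SIAM J. Optim., 28 (2018), pp.~1751--1772.

\bibitem{CDHS20} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, \emph{Lower bounds for finding stationary points I}, Math. Program., 184 (2020), pp.~71--120.

\bibitem{CR22} R.~Chan--Renous-Legoubin and C.~W. Royer, \emph{A nonlinear conjugate gradient method with complexity guarantees and its application to nonconvex regression}, EURO J. Comput. Optim., 10 (2022).

\bibitem{Cohen72} A.~I. Cohen, \emph{Rate of convergence of several conjugate gradient algorithms}, SIAM J. Numer. Anal., 9 (1972), pp.~248--259.

\bibitem{CRRW21} F.~E. Curtis, D.~P. Robinson, C.~W. Royer, and S.~J. Wright, \emph{Trust-region Newton-CG with strong second-order complexity guarantees for nonconvex optimization}, SIAM J. Optim., 31 (2021), pp.~518--544.

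\bibitem{DFST24} S.~Das~Gupta, R.~M. Freund, X.~A. Sun, and A.~Taylor, \emph{Nonlinear conjugate gradient methods: Worst-case convergence rates via computer-assisted analyses}, Math. Program., 2024.

\bibitem{FR64} R.~Fletcher and C.~M. Reeves, \emph{Function minimization by conjugate gradients}, Comput. J., 7 (1964), pp.~149--154.

\bibitem{GN92} J.~C. Gilbert and J.~Nocedal, \emph{Global convergence properties of conjugate gradient methods for optimization}, SIAM J. Optim., 2 (1992), pp.~21--42.

\bibitem{HJ26} C.~He and X.~Jiang, \emph{Gradient descent achieves $\bO(\varepsilon^{-7/4})$ convergence}, arXiv:2611.31917, 2026.

\bibitem{HS52} M.~R. Hestenes and E.~Stiefel, \emph{Methods of conjugate gradients for solving linear systems}, J. Res. Nat. Bur. Standards, 49 (1952), pp.~409--436.

\bibitem{KV24} S.~Karimi and S.~A. Vavasis, \emph{Nonlinear conjugate gradient for smooth convex functions}, Math. Program. Comput., 16 (2024).

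\bibitem{LL23} H.~Li and Z.~Lin, \emph{Restarted nonconvex accelerated gradient descent: No more polylogarithmic factor in the $O(\epsilon^{-7/4})$ complexity}, J. Mach. Learn. Res., 24 (2023).

\bibitem{MT24} N.~Marumo and A.~Takeda, \emph{Parameter-free accelerated gradient descent for nonconvex minimization}, SIAM J. Optim., 34 (2024), pp.~2093--2120.

\bibitem{MT25} N.~Marumo and A.~Takeda, \emph{Universal heavy-ball method for nonconvex optimization under H\"older continuous Hessians}, Math. Program., 212 (2025).

\bibitem{NY83} A.~S. Nemirovski and D.~B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.

\bibitem{NKA24} A.~Neumaier, M.~Kimiaei, and B.~Azmi, \emph{Globally linearly convergent nonlinear conjugate gradients without Wolfe line search}, Numer. Algorithms, 97 (2024).

\bibitem{Paige76} C.~C. Paige, \emph{Error analysis of the Lanczos algorithm for tridiagonalizing a symmetric matrix}, J. Inst. Math. Appl., 18 (1976), pp.~341--349.

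\bibitem{PR69} E.~Polak and G.~Ribi\`ere, \emph{Note sur la convergence de m\'ethodes de directions conjugu\'ees}, Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle, 3 (1969), pp.~35--43.

\bibitem{Powell77} M.~J.~D. Powell, \emph{Restart procedures for the conjugate gradient method}, Math. Program., 12 (1977), pp.~241--254.

\bibitem{ROW20} C.~W. Royer, M.~O'Neill, and S.~J. Wright, \emph{A Newton-CG algorithm with complexity guarantees for smooth unconstrained optimization}, Math. Program., 180 (2020), pp.~451--488.

\bibitem{RW18} C.~W. Royer and S.~J. Wright, \emph{Complexity analysis of second-order line-search algorithms for smooth nonconvex optimization}, SIAM J. Optim., 28 (2018), pp.~1448--1477.

\bibitem{Wolfe75} P.~Wolfe, \emph{A method of conjugate subgradients for minimizing nondifferentiable functions}, Math. Program. Study, 3 (1975), pp.~145--173.

\bibitem{Zhang26} H.~Zhang, W.~Wu, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li, and Z.~Lin, \emph{Matching lower bounds for randomized first-order methods in Hessian-Lipschitz nonconvex optimization}, arXiv:2610.00245, 2026.

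\bibitem{Zhou26} D.~Zhou, \emph{Sharp first-order lower bounds for higher-order smooth nonconvex optimization}, arXiv:2606.05438, 2026.

\bibitem{ZW94} L.~Zhou and H.~F. Walker, \emph{Residual smoothing techniques for iterative methods}, SIAM J. Sci. Comput., 15 (1994), pp.~297--312.

\end{thebibliography}

\end{document}
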